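\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pa}{\partial}
\newcommand{\Tm}{T_{\max}}

\title[A short proof of a logistic damping criterion]{A Short Proof of Jiang's Logistic Damping Criterion for the Fully Parabolic Keller--Segel System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K51, 35B45; Secondary 35K08, 92C17}
\keywords{Keller--Segel system, logistic source, boundedness, comparison principle, Li--Yau inequality}

\begin{document}

\begin{abstract}
Jiang recently proved that the solutions of
\[
u_t=\Delta u-\chi\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2,
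\qquad
\tau v_t=\Delta v-v+u
\]
in a smooth bounded convex domain of $\mathbb R^N$ are global and bounded
for all $\tau>0$ as soon as $\mu>N\chi/4$. In the difficult range
$0<\tau<1$, that proof passes through Krylov--Safonov estimates, fractional
interpolation, maximal regularity and Moser iteration.

We give a proof that needs none of these tools. We keep Jiang's comparison
function, and then bound $u$ directly by applying Duhamel's formula three
times at a single point. The only further ingredient is the Li--Yau
inequality for the heat equation, whose short proof is included. The argument
also yields, for $0<\tau<1$, an explicit ultimate bound for $u$ that does not
depend on the domain or on the initial data.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Om$ be a smooth bounded domain in $\mathbb R^N$, $N\ge1$, with outer
normal $\nu$. This note concerns the chemotaxis-growth problem
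\begin{equation}
\label{eq:system}
\left\{
\begin{aligned}
u_t&=\Delta u-\chi\nabla\!\cdot(u\nabla v)+\lambda u-\mu u^2
&&\text{in }\Om\times(0,\infty),\\
\tau v_t&=\Delta v-v+u
&&\text{in }\Om\times(0,\infty),\\
\pa_\nu u&=\pa_\nu v=0
&&\text{on }\pa\Om\times(0,\infty),\\
u(\cdot,0)&=u_0,\quad v(\cdot,0)=v_0
&&\text{in }\Om,
\end{aligned}
\right.
\end{equation}
with parameters $\chi,\mu,\tau>0$ and $\lambda\in\mathbb R$. Cells of density
$u$ move up the gradient of a signal $v$ which they produce themselves, and
one asks which death rates $\mu$ rule out the resulting collapse. The two
components diffuse at the rates $1$ and $1/\tau$, and the question is harder
when these rates differ.

That large $\mu$ excludes blow-up was shown by Tello and Winkler
\cite{TelloWinkler} for $\tau=0$, and by Winkler \cite{Winkler} for $\tau>0$
and convex $\Om$. For $\tau=1$, Winkler applied the maximum principle to
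$u+\frac\chi2|\nabla v|^2$ and arrived at the condition $\mu>N\chi/4$.
Explicit conditions for unequal diffusion rates and $3\le N\le5$ are due to
Xiang \cite{Xiang}. Jiang \cite{Jiang} then proved that Winkler's condition
suffices for all $\tau>0$ and all $N$. Since then, Fuest \cite{Fuest} has
lowered the threshold for particular pairs $(N,\tau)$, for instance to
$0.2205\chi$ when $N=3$ and $\tau=1$, by a computer-assisted energy method.
For the full range of $N$ and $\tau$, the proof in \cite{Jiang} is the only
one we know of. Our purpose is to give a simpler one.

\begin{theorem}
\label{thm:main}
Suppose that $\Om\subset\mathbb R^N$ is smooth, bounded and convex, that
$\chi,\tau>0$ and $\lambda\in\mathbb R$, and that
\[
\delta:=\mu-\frac{N\chi}{4}>0.
\]
For any nonnegative $u_0\in C(\Ob)$ and $v_0\in W^{1,\infty}(\Om)$, problem
\eqref{eq:system} has a unique nonnegative global classical solution, and
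\begin{equation}
\label{eq:bounded}
\sup_{t>0}\bigl(\|u(t)\|_{L^\infty(\Om)}+\|v(t)\|_{W^{1,\infty}(\Om)}\bigr)<\infty.
\end{equation}
With $C_*:=(\lambda+\tau^{-1})_+^2/(4\delta)$, we have for $\tau\ge1$
\begin{equation}
\label{eq:ultimate-large}
\limsup_{t\to\infty}\|u(t)\|_{L^\infty(\Om)}
\le\frac{\bigl((\tau-1)\lambda+\chi\tau C_*\bigr)_+}{(\tau-1)\mu+\chi},
\end{equation}
where the right-hand side equals $C_*$ if $\tau=1$. For $0<\tau<1$,
\begin{equation}
\label{eq:ultimate-small}
\limsup_{t\to\infty}\|u(t)\|_{L^\infty(\Om)}
\le\frac1\chi\exp\left(7\Bigl(1+\frac1\tau\Bigr)^{N+3}
\max\Bigl\{\frac{\chi C_*}{1-\tau},\lambda\Bigr\}\right).
\end{equation}
\end{theorem}

\begin{remark}
Without \eqref{eq:ultimate-small}, this is \cite[Theorem~1.1]{Jiang}. The
additional bound is a by-product of the proof, and we have not tried to
optimize it.
\end{remark}

We start, as Jiang does, from an upper bound for the function
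\[
Y_\tau=u+\frac{\chi\tau}{2}|\nabla v|^2-(\tau-1)\Delta v.
\]
This function, its differential inequality, and the treatment of $\tau\ge1$
are all taken from \cite{Jiang}. We reprove them in condensed form. The main
work in \cite{Jiang} lies in the case $\tau<1$. There $e^{-\chi v/2}$ is
squeezed between two heat operators, and H\"older estimates of
Krylov--Safonov type are applied up to the boundary. A fractional
Gagliardo--Nirenberg inequality and maximal regularity then give $L^p$ bounds
for $u$, which a Moser iteration lemma turns into an $L^\infty$ bound.

We replace this whole chain by one pointwise argument. For $\tau<1$, the bound
on $Y_\tau$ makes $g=2A-\Delta v$ positive for a suitable constant $A$. Given
a point $(x,t)$, we consider the backward heat averages
\[
k(h)=\bigl[e^{bh\Delta}g(\cdot,t-h)\bigr](x),\qquad b=1+\frac1\tau.
\]
Since $v$ is bounded, $\int k\,dh$ is bounded over short intervals. On the
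other hand, if $ue^{-\chi v/2}$ has a peak of height $m$ at $(x,t)$, then
\[
k(h)\ge\frac{m}{C(1+mh)}.
\]
The integral of the right-hand side grows like $\log m$, so $m$ is bounded.
No modulus of continuity for $v$ and no $L^p$ estimate for $u$ is needed.

Several known ideas enter this argument. The weight $e^{-\chi v/2}$ and the
use of two heat operators for the signal appear in \cite{Jiang}. Direct
comparison with the heat equation, as a substitute for Krylov--Safonov theory,
was used by Bouton, Desvillettes and Dietert \cite{BDD} to prove H\"older
estimates for solutions that are monotone in time; see also \cite{CGV,FMT}.
The second inequality of Lemma~\ref{lem:averages} is of the hole-filling type
of Widman \cite{Widman}, and controlling a potential through its heat averages
goes back to Khas'minskii \cite{Khasminskii}. Averages with different
diffusion rates are compared by the inequality of Li and Yau \cite{LiYau}.

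Section~\ref{sec:prelim} recalls the local theory and the properties of the
heat semigroup that we use. Sections~\ref{sec:Y} and~\ref{sec:large} contain
the bound for $Y_\tau$ and the case $\tau\ge1$. The new argument is in
Section~\ref{sec:small}.

\section{Preliminaries}
\label{sec:prelim}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. We write
$S_t=e^{t\Delta}$ for the Neumann heat semigroup on $C(\Ob)$, which preserves
order and constants. If $w$ is smooth on $\Ob\times[t-h,t]$ with
$\pa_\nu w=0$, then for every $a>0$ Duhamel's formula reads
\begin{equation}
\label{eq:duhamel}
w(t)=S_{ah}w(t-h)+\int_0^hS_{as}(w_t-a\Delta w)(t-s)\,ds.
\end{equation}
We also use two standard facts about a smooth function $w$ on $\Ob$. The first
is Bochner's identity, together with the trace inequality:
\begin{equation}
\label{eq:bochner}
\tfrac12\Delta|\nabla w|^2=\nabla w\cdot\nabla\Delta w+|D^2w|^2,
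\qquad |D^2w|^2\ge\tfrac1N(\Delta w)^2.
\end{equation}
The second is that, by convexity of $\Om$,
\begin{equation}
\label{eq:convex}
\pa_\nu w=0\ \text{ on }\pa\Om
\quad\Longrightarrow\quad
\pa_\nu|\nabla w|^2\le0\ \text{ on }\pa\Om.
\end{equation}
Indeed, differentiating $\nabla w\cdot\nu=0$ in the tangential direction
$\nabla w$ gives $\frac12\pa_\nu|\nabla w|^2=-\nabla w\cdot D\nu\,\nabla w\le0$.

The usual local theory reduces the theorem to estimates for $u$.

\begin{lemma}
\label{lem:local}
Problem \eqref{eq:system} has a unique maximal nonnegative classical solution.
It is continuous on $\Ob\times[0,\Tm)$ and smooth on $\Ob\times(0,\Tm)$, where
$\Tm\in(0,\infty]$. If $u$ is bounded on $\Om\times(0,\Tm)$, then
$\Tm=\infty$ and \eqref{eq:bounded} holds.
\end{lemma}

\begin{proof}
Fix $q>N$. By \cite[Lemma~1.1]{Winkler}, there is a unique maximal nonnegative
classical solution that is continuous up to $t=0$ and has
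$v\in L^\infty_{\rm loc}([0,\Tm);W^{1,q}(\Om))$. Moreover,
$\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,q}}$ is unbounded if $\Tm<\infty$.
Smoothness for $t>0$ follows from the usual Schauder bootstrap. If $u$ is
bounded, then the formula
\[
v(t)=e^{-t/\tau}S_{t/\tau}v_0+\int_0^{t/\tau}e^{-s}S_su(t-\tau s)\,ds
\]
and the standard estimates
$\|\nabla S_sf\|_{L^\infty}\le C(1+s^{-1/2})\|f\|_{L^\infty}$ and
$\|\nabla S_sf\|_{L^\infty}\le C\|\nabla f\|_{L^\infty}$
(cf.\ \cite[Lemma~1.3]{WinklerJDE}) show that $v$ is bounded in
$W^{1,\infty}(\Om)$.
\end{proof}

The next lemma is due to Li and Yau \cite[Theorem~1.1]{LiYau}. It concerns only
the linear heat equation.

\begin{lemma}
\label{lem:LY}
If $f\in C(\Ob)$ is positive and $0<r\le r'$, then
\[
S_rf\le(r'/r)^{N/2}\,S_{r'}f\qquad\text{in }\Ob.
\]
\end{lemma}

\begin{proof}
The function $\ell=\log S_tf$ solves $\ell_t=\Delta\ell+|\nabla\ell|^2$ with
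$\pa_\nu\ell=0$. By \eqref{eq:bochner} and \eqref{eq:convex},
$P:=-\Delta\ell=|\nabla\ell|^2-\ell_t$ satisfies
\[
P_t-\Delta P-2\nabla\ell\cdot\nabla P=-2|D^2\ell|^2\le-\tfrac2NP^2,
\qquad\pa_\nu P\le0.
\]
Compare $P$ for $t>\varepsilon$ with $N/(2(t-\varepsilon))$, which solves
$p'=-\frac2Np^2$, and let $\varepsilon\to0$. This gives $P\le N/(2t)$. Hence
$\ell_t\ge-N/(2t)$, and we integrate over $(r,r')$.
\end{proof}

\section{Jiang's comparison function and its upper bound}
\label{sec:Y}

Let $L:=\tau\pa_t-\Delta+1$, so that the signal equation is $Lv=u$. By this
equation, the comparison function has the two forms
\begin{equation}
\label{eq:Y}
Y_\tau:=u+\frac{\chi\tau}{2}|\nabla v|^2-(\tau-1)\Delta v
=\tau\Bigl(v_t-\Delta v+\frac\chi2|\nabla v|^2\Bigr)+v.
\end{equation}
The second form is the convenient one for computing $LY_\tau$.

\begin{lemma}
\label{lem:Y}
For $0<t<\Tm$ we have $LY_\tau\le\tau C_*$ in $\Om$ and $\pa_\nu Y_\tau\le0$
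on $\pa\Om$.
\end{lemma}

\begin{proof}
Since $L$ commutes with derivatives, \eqref{eq:system} and \eqref{eq:bochner}
give
\begin{align*}
L(v_t-\Delta v)&=u_t-\Delta u
=-\chi\nabla u\cdot\nabla v-\chi u\Delta v+\lambda u-\mu u^2,\\
L\bigl(\tfrac12|\nabla v|^2\bigr)
&=\nabla u\cdot\nabla v-|D^2v|^2-\tfrac12|\nabla v|^2.
\end{align*}
The terms $\nabla u\cdot\nabla v$ cancel in $LY_\tau$, and therefore
\begin{align*}
\frac1\tau LY_\tau
&\le-\frac\chi N(\Delta v)^2-\chi u\Delta v-\mu u^2+\Bigl(\lambda+\frac1\tau\Bigr)u\\
&=-\frac\chi N\Bigl(\Delta v+\frac N2u\Bigr)^2-\delta u^2
+\Bigl(\lambda+\frac1\tau\Bigr)u\le C_*.
\end{align*}
On the boundary, $\pa_\nu\Delta v=\pa_\nu(\tau v_t+v-u)=0$, so
\eqref{eq:convex} yields $\pa_\nu Y_\tau\le0$.
\end{proof}

Fix $t_0\in(0,\Tm)$. Two comparisons now bound $Y_\tau$ and $v$.

\begin{proposition}
\label{prop:Y}
There is a positive decreasing function $y$ on $[0,\infty)$, with
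$y(t)\to\tau C_*$ as $t\to\infty$, such that for each $t_1\in[t_0,\Tm)$ the
number $M:=y(t_1)$ satisfies
\begin{equation}
\label{eq:M}
Y_\tau\le M\quad\text{and}\quad0\le v\le M
\qquad\text{in }\Ob\times[t_1,\Tm).
\end{equation}
\end{proposition}

\begin{proof}
Choose $c>0$ so that $Y_\tau$ and $v$ are at most $ce^{-t_0/\tau}$ at time
$t_0$, and put
\[
y_0(t):=\tau C_*+ce^{-t/\tau},\qquad
y(t):=\tau C_*+c(1+t/\tau)e^{-t/\tau}.
\]
As $Ly_0=\tau C_*$, Lemma~\ref{lem:Y} and the comparison principle give
$Y_\tau\le y_0\le y$ for $t\ge t_0$. Then \eqref{eq:Y} shows that
$\tau(v_t-\Delta v)+v\le y_0=\tau y'+y$, whence $v\le y$ for $t\ge t_0$.
\end{proof}

In the next two sections, $t_1\in[t_0,\Tm)$ is arbitrary and $M=y(t_1)$.

\section{The regime \texorpdfstring{$\tau\ge1$}{tau >= 1}}
\label{sec:large}

Here the term $\Delta v$ enters $Y_\tau$ with a helpful sign.

\begin{proposition}
\label{prop:large}
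If $\tau\ge1$, then $u$ is bounded on $\Om\times[t_1,\Tm)$. If in addition
$\Tm=\infty$, then
\[
\limsup_{t\to\infty}\|u(t)\|_{L^\infty(\Om)}
\le\frac{\bigl((\tau-1)\lambda+\chi M\bigr)_+}{(\tau-1)\mu+\chi}.
\]
\end{proposition}

\begin{proof}
For $t\ge t_1$, \eqref{eq:M} gives $-(\tau-1)\Delta v\le M-u$. When $\tau=1$
this says $u\le M$, as claimed. When $\tau>1$, we insert it into the equation
for $u$ and get
\[
(\tau-1)\bigl(u_t-\Delta u+\chi\nabla v\cdot\nabla u\bigr)
\le\bigl((\tau-1)\lambda+\chi M\bigr)u-\bigl((\tau-1)\mu+\chi\bigr)u^2.
\]
Thus $u$ lies below the solution of the corresponding logistic ODE with the
value $\|u(t_1)\|_{L^\infty}$ at $t_1$, and both claims follow.
\end{proof}

\section{The regime \texorpdfstring{$0<\tau<1$}{0<tau<1}}
\label{sec:small}

Let $0<\tau<1$. We use the constants
\[
A:=\max\Bigl\{\frac{M}{\tau(1-\tau)},\frac\lambda\chi\Bigr\},
\qquad b:=1+\frac1\tau,\qquad\beta:=b^{N/2},
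\]
and the functions
\[
g:=2A-\Delta v,\qquad\phi:=ue^{-\chi v/2}.
\]
Note that $A\ge M>0$, that $b,\beta>1$, and that $\pa_\nu\phi=0$ on $\pa\Om$.

\subsection{Pointwise inequalities}
The function $g$ controls both the density and its rate of growth.

\begin{lemma}
\label{lem:pointwise}
In $\Ob\times[t_1,\Tm)$ we have $g\ge A+\phi$ and
\begin{align}
v_t-\Delta v&\le A,\label{eq:sub}\\
v_t-b\Delta v&\ge g-2bA,\label{eq:super}\\
\phi_t-\Delta\phi&\le\tfrac12\chi b\,g\phi.\label{eq:phi}
\end{align}
\end{lemma}

\begin{proof}
The first form of $Y_\tau$ in \eqref{eq:Y} gives $u+(1-\tau)\Delta v\le M$.
Hence $\Delta v\le A-u$, that is, $g\ge A+u\ge A+\phi$. The second form gives
$\tau(v_t-\Delta v)\le M$, and so \eqref{eq:sub}.

Next, $\tau v_t=\Delta v-v+u\ge\Delta v-M\ge-g$. Since $-\Delta v=g-2A$ and
$b=1+1/\tau$, it follows that
\[
v_t-b\Delta v\ge g-2bA
\qquad\text{and}\qquad
-(v_t+\Delta v)\le bg-2A.
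\]
The first of these is \eqref{eq:super}. Finally, the weight in $\phi$ removes
the drift from the equation for $u$:
\[
\phi_t-\Delta\phi
=\Bigl(\lambda-\mu u-\frac\chi2(v_t+\Delta v)-\frac{\chi^2}{4}|\nabla v|^2\Bigr)\phi
\le\Bigl(\lambda-\chi A+\frac{\chi b}{2}g\Bigr)\phi.
\]
As $\lambda\le\chi A$, this proves \eqref{eq:phi}.
\end{proof}

\subsection{Backward heat averages}
Given $(x,t)\in\Ob\times(t_1,\Tm)$, define for $0<h\le t-t_1$
\[
k(h):=\bigl[S_{bh}\,g(t-h)\bigr](x),\qquad K(h):=\int_0^hk(s)\,ds.
\]
Since $g\ge A>0$, we have $k\ge A$, and Lemma~\ref{lem:LY} gives
\begin{equation}
\label{eq:compare}
\bigl[S_r\,g(t-h)\bigr](x)\le\beta k(h)\qquad\text{for }h\le r\le bh.
\end{equation}
Inequalities \eqref{eq:sub} and \eqref{eq:super} lead to two bounds for $K$.

\begin{lemma}
\label{lem:averages}
For $0<h\le t-t_1$,
\[
K(h)\le M+2bAh
\qquad\text{and}\qquad
K(h)\le3b\beta\,h\,k(h).
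\]
\end{lemma}

\begin{proof}
All functions below are evaluated at $x$. Apply \eqref{eq:duhamel} to $v$,
first with $a=b$ and \eqref{eq:super}, and then with $a=1$ and \eqref{eq:sub}:
\begin{align*}
v(t)&\ge S_{bh}v(t-h)+K(h)-2bAh,\\
v(t)&\le S_hv(t-h)+Ah.
\end{align*}
The first line and $0\le v\le M$ give the first bound. The two lines together
give
\begin{align*}
K(h)&\le(2b+1)Ah+(S_h-S_{bh})v(t-h)\\
&=(2b+1)Ah+\int_h^{bh}S_r(-\Delta v)(t-h)\,dr.
\end{align*}
Here $A\le\beta k(h)$. Since $-\Delta v\le g$, the integrand is also at most
$\beta k(h)$, by \eqref{eq:compare}. The second bound follows because
$(2b+1)+(b-1)=3b$.
\end{proof}

\subsection{The bound for the density}
It remains to apply Lemma~\ref{lem:averages} at a peak of $\phi$.

\begin{proposition}
\label{prop:small}
For every $T\in(t_1,\Tm)$,
\[
\min\{1,T-t_1\}\,\|u(T)\|_{L^\infty(\Om)}
\le\frac1\chi\exp\bigl(7\chi b^{N+3}A\bigr).
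\]
\end{proposition}

\begin{proof}
Let $\sigma:=\max\{t_1,T-1\}$, and let $(x,t)$ be a point of
$\Ob\times[\sigma,T]$ at which $(t-\sigma)\phi(x,t)$ is largest. We may assume
that this maximum is positive, since otherwise $u(T)\equiv0$. Put
$m:=\phi(x,t)$ and $H:=(t-\sigma)/2\in(0,\frac12]$. The maximum equals $2Hm$,
so that
\[
\phi\le2m\quad\text{in }\Ob\times[t-H,t],
\qquad
(T-\sigma)\|\phi(T)\|_{L^\infty(\Om)}\le2Hm.
\]

Let $k$ and $K$ be the averages based at $(x,t)$, and let $0<h\le H$. Apply
\eqref{eq:duhamel} to $\phi$ with $a=1$. Using \eqref{eq:phi}, then
$\phi\le g$ and \eqref{eq:compare}, and then the second bound of
Lemma~\ref{lem:averages}, we obtain
\begin{align*}
m&\le\bigl[S_h\phi(t-h)\bigr](x)+\chi b\,m\int_0^h\bigl[S_s\,g(t-s)\bigr](x)\,ds\\
&\le\beta k(h)+\chi b\beta\,m\,K(h)\\
&\le\beta(1+\gamma mh)\,k(h),\qquad\text{where }\gamma:=3\chi b^2\beta.
\end{align*}
Divide by $\beta(1+\gamma mh)$ and integrate over $h\in(0,H)$. By the first
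bound of Lemma~\ref{lem:averages},
\[
\frac{1}{\beta\gamma}\log(1+\gamma mH)\le K(H)\le M+bA\le2bA.
\]
Since $\beta\gamma=3\chi b^{N+2}$ and $\gamma\ge2\chi$, this gives
$2Hm\le\chi^{-1}\exp(6\chi b^{N+3}A)$. The claim follows, because
$T-\sigma=\min\{1,T-t_1\}$ and $u\le e^{\chi M/2}\phi$ with $M/2\le b^{N+3}A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t_1=t_0$ in Proposition~\ref{prop:large} if $\tau\ge1$, and in
Proposition~\ref{prop:small} if $\tau<1$. As $u$ is continuous on
$\Ob\times[0,\Tm)$, it follows that $u$ is bounded on $\Om\times(0,\Tm)$.
Lemma~\ref{lem:local} gives $\Tm=\infty$ and \eqref{eq:bounded}.

The same two propositions now bound
$\limsup_{t\to\infty}\|u(t)\|_{L^\infty(\Om)}$ in terms of $M=y(t_1)$, for
every $t_1\ge t_0$. As $t_1\to\infty$ we have $M\to\tau C_*$ and, for
$\tau<1$, $\chi A\to\max\{\chi C_*/(1-\tau),\lambda\}$. This proves
\eqref{eq:ultimate-large} and \eqref{eq:ultimate-small}.
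\end{proof}

\end{document}
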